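\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Delocalization of coupled fermion chains by weak repulsive or
attractive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study weak nonmagnetic disorder in $N$ weakly interacting fermion chains
coupled by single particle hopping. Without spin, an arbitrarily weak nearest
neighbor interaction of {\it either sign} suppresses localization for $N=3$
and for all $N\ge5$, whereas four weakly coupled attractive chains are
localized. With spin, an arbitrarily weak Hubbard attraction suppresses
localization for all $N\ge3$. The superconductivity produced by a {\it purely
repulsive} Hubbard interaction survives disorder in an open range of
parameters for every $N\ge2$. For two chains this range begins when the ratio
of the Fermi velocities reaches $(7+3\sqrt5)/2$.
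\end{abstract}

\maketitle

A single chain of fermions is localized by any random potential unless the
interactions are strongly attractive \cite{gs}. Coupled chains can behave
differently, because pair tunneling between their bands opens gaps
\cite{twochain,bf,arrigoni,lbf}. Orignac and Giamarchi \cite{og,og2} showed
that two spinless chains are delocalized by a weak attraction and strongly
localized by a repulsion. For two Hubbard chains they found that
superconductivity survives only if the charge parameter $K_{\rho+}$ exceeds
$3/2$. They concluded that the $s$-wave phase needs a finite attraction and
that the $d$-wave phase of the repulsive model is always destroyed. They left
the case of three chains as an open question.

Several related results are now available. In pure ladders, a gap in some of
the bands spreads to the others by a proximity effect \cite{ekz,gjk}.
Superconducting wires with many channels are known to resist phase slips
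\cite{wires}, and $2\pi$ slips are forbidden when the number of spinless
channels is odd \cite{parity}. An absence of localization was reported for the
pairing phases of a double wire \cite{aoki}. Multichannel Luttinger liquids
can be made stable against disorder, in some cases with repulsion, by strong
and specially chosen interactions \cite{perfect}. To our knowledge, however,
it has not been determined how many chains a weak interaction needs to
overcome disorder, and no stable phase has been found in the weakly repulsive
Hubbard or $t$-$V$ ladders.

In this work we treat these two models for any number $N$ of chains. We show
that spinless chains are delocalized by a weak interaction of either sign when
$N=3$ or $N\ge5$. Four attractive chains are an exception, explained by a
selection rule modulo four. With spin, a weak attraction is enough for every
$N\ge3$, which answers the question of Ref.~\cite{og}. For a Hubbard repulsion
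we find a superconducting phase that is stable against disorder for every
$N\ge2$. This includes the $d$-wave phase of two chains, in a window of
fillings.

We use the weak coupling renormalization group (RG) and bosonization. We first
fix $N$ and the band structure, then take the interaction small, and finally
take a bounded disorder small compared with all the gaps. The properties of
the one loop flow that we need are proved below, except for two published
numerical integrations that are quoted where they are used. To deduce the
phase from the flow we use the two usual rules of the method
\cite{bf,lbf,ekz}:
(i) mutually commuting cosines that flow to strong coupling pin their
arguments;
(ii) a relevant coupling allowed by all symmetries is present, barring fine
tuning.
The phase diagrams are derived on this basis and are not claimed as
mathematical theorems about the lattice models.

We begin with spinless fermions on chains $a=1,\dots,N$, with open boundaries
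in the transverse direction:
\begin{equation}
H=-\sum_{x,a}\left(t\,c^\dagger_{x+1,a}c_{x,a}
+t_\perp c^\dagger_{x,a+1}c_{x,a}+{\rm h.c.}\right)
+V\sum_{x,a}n_{x,a}n_{x+1,a}+\sum_{x,a}\epsilon_{x,a}n_{x,a}.
\label{tv}
\end{equation}
Here $t,t_\perp>0$, and the $\epsilon_{x,a}$ are independent real random
variables. Band $i$ has the transverse wavefunction
$\varphi_i(a)=\sqrt{2/(N+1)}\sin[\pi ia/(N+1)]$ and the energy
$-2t\cos k-2t_\perp\cos[\pi i/(N+1)]$. We assume throughout that all $N$ bands
cross the Fermi level $\mu$, with momenta $0<k_i<\pi$ and velocities
$v_i=2t\sin k_i$. As in Ref.~\cite{lbf} we exclude half filling and the other
special lines where the $k_i$ are commensurate. We shall need the quantities
\begin{equation}
A_{ij}=\sum_a\varphi_i^2\varphi_j^2
=\frac{2+\delta_{ij}+\delta_{i+j,N+1}}{2(N+1)},\qquad
b_{ij}=\frac{2\sqrt{v_iv_j}}{v_i+v_j}\le1 .
\end{equation}

Let $R_i,L_i$ be the right and left movers and $\Delta_i=R_iL_i$ the pair
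field. The nonoscillating interactions between right and left movers are
\begin{equation}
{\cal H}_{\rm int}=\sum_{ij}2\pi\sqrt{v_iv_j}
\left[g_{ij}\Delta_i^\dagger\Delta_j
+f_{ij}R_i^\dagger R_iL_j^\dagger L_j\right],\qquad f_{ii}=0 .
\end{equation}
Put $k_\pm=(k_i\pm k_j)/2$. The term $R_iL_j$ enters $c_{x+1,a}c_{x,a}$ with
amplitude $2\varphi_i\varphi_j\sin k_+$, up to a phase. The bare couplings are
therefore
\begin{equation}
g_{ij}=\frac{V}{\pi t}A_{ij}\sqrt{\sin k_i\sin k_j},\qquad
b_{ij}f_{ij}=\frac{V}{\pi t}A_{ij}\frac{\sin k_+}{\cos k_-}\quad(i\ne j).
\label{bare}
\end{equation}
The RG equations are those of Ref.~\cite{lbf} without the spin couplings. With
a dot for the derivative with respect to the logarithmic scale $l$, they read
for $i\ne j$
\begin{equation}
\dot g_{ij}=-y_{ij}g_{ij}-\sum_{n\ne i,j}g_{in}g_{nj},\qquad
\dot g_{ii}=-\sum_{n\ne i}g_{in}^2,\qquad
\dot f_{ij}=b_{ij}g_{ij}^2 ,
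\label{rg0}
\end{equation}
where $y_{ij}=g_{ii}+g_{jj}-2b_{ij}f_{ij}$. Pair tunneling between bands $i$
and $j$ has the dimension $2+y_{ij}$, and $y_{ij}$ never increases.

As is known for ladders \cite{gradient}, this is a gradient flow,
$\dot G=\nabla W$, for the vector $G$ of all couplings. In the present case
$|G|^2=\sum_{ij}(g_{ij}^2+f_{ij}^2)$ and
$W=-\frac13({\rm tr}\,g^3-\sum_ig_{ii}^3)+\sum_{ij}b_{ij}f_{ij}g_{ij}^2$.
Since $W$ is cubic,
\begin{equation}
\frac{d|G|}{dl}=3w|G|^2,\qquad w=W/|G|^3 ,
\label{norm}
\end{equation}
and the direction $G/|G|$ follows the gradient of $w$ on the unit sphere, in
the time $\int|G|\,dl$. In particular $w$ never decreases, and there are only
two possibilities. Either $w\le0$ at all scales and $G$ stays bounded, or $G$
diverges at a finite scale $l^*$. We call the second case a runaway. In a
runaway $\int|G|\,dl$ diverges, so every limit point of $G/|G|$ is a critical
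point of $w$ with $w>0$. Such a direction is a {\it ray}: it carries an exact
solution proportional to $1/(l^*-l)$, on which all ratios of couplings are
constant. If instead the flow (\ref{rg0}) is bounded, the equation for
$g_{ii}$ shows that all $g_{ij}^2$ with $i\neq j$ are integrable. Their
derivatives are bounded, so they tend to zero, and the flow ends at a
Luttinger liquid.

For $N\ge3$ this Luttinger liquid is never stable, because one of the $y_{ij}$
is negative from the start. For $V>0$, Eq.~(\ref{bare}) gives
\begin{equation}
y_{1N}=-\frac{3V}{\pi t(N+1)}\,\frac{\sin k_+\sin^2k_-}{\cos k_-}<0 .
\end{equation}
For $V<0$ and $N\ge4$ we use instead
\begin{equation}
y_{12}=\frac{V}{\pi t(N+1)}\,\frac{\sin k_+}{\cos k_-}\,(1-3\sin^2k_-).
\end{equation}
All bands cross the Fermi level, so $t_\perp\cos[\pi/(N+1)]<t$. Hence
\[
2\sin^2k_-\le|\cos k_1-\cos k_2|<1-\frac{\cos(2\pi/5)}{\cos(\pi/5)}<\frac23 ,
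\]
and $y_{12}<0$. For $V<0$ and $N=3$, choose $j=1$ or $3$ so that $k_2$ lies
between $k_j$ and $\pi/2$. Then
$\sin k_+/\cos k_-=\sin k_2-|\cos k_2\tan k_-|\le\sin k_2$, which gives
$y_{2j}\le3V\sin k_j/(8\pi t)<0$.

For $V<0$ all the $g_{ij}$ stay negative and obey
$d|g_{ij}|/dl\ge-y_{ij}|g_{ij}|$. The coupling just selected cannot tend to
zero, so a runaway always occurs. For $V>0$ a runaway could be avoided only by
landing exactly on a fixed point where $g_{1N}$ is relevant. This is the fine
tuning excluded by rule (ii).

We now identify the resulting phase, in a form that will also apply with spin.
Let $\Theta_i$ be the phase of the pair field of band $i$, and let $d=1$
without spin and $d=2$ with spin. Before any renormalization the bosonized
Lagrangian is
\begin{equation}
{\cal L}=\frac{d}{8\pi}\sum_i\left[\frac{(\partial_\tau\Theta_i)^2}{v_i}
+v_i(\partial_x\Theta_i)^2\right]+{\cal L}_1+{\cal L}_2 .
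\label{lag}
\end{equation}
The density interactions ${\cal L}_1$ are quadratic in the gradients, with
coefficients of the order of the bare interaction. The remainder ${\cal L}_2$
contains all the cosines, and depends only on the differences
$\Theta_i-\Theta_j$ and on the spin fields.

Suppose that these differences and spin fields are pinned. Write
$\Theta_i=\Theta+\vartheta_i$ with $\vartheta_1=0$. After an integration by
parts, the fluctuations of the massive fields $\vartheta_i$ couple only to
second derivatives of $\Theta$. Integrating them out thus gives terms with at
least four derivatives, however strongly ${\cal L}_2$ is renormalized. The
terms with two derivatives are obtained by setting $\Theta_i=\Theta$ in
(\ref{lag}). They have the form
$(K/2\pi)[(\partial_\tau\Theta)^2/u+u(\partial_x\Theta)^2]$ with
\begin{equation}
K=\frac d4\,S,\qquad
S=\Big(\sum_iv_i\,\sum_j\frac1{v_j}\Big)^{1/2}\ge N ,
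\label{K}
\end{equation}
up to corrections that vanish with the bare interaction. The operator
$e^{i\Theta}$ has the dimension $1/(4K)$. Equation (\ref{K}) is the standard
relation between $K$, the charge stiffness and the compressibility (see, e.g.,
Ref.~\cite{sano}), evaluated for unequal velocities. The bound is the
Cauchy--Schwarz inequality. It is {\it strict} for $N\ge3$, since at most two
bands can have the same velocity.

A runaway need not involve all the bands at first. On a ray of (\ref{rg0}),
$g_{ii}\propto-\sum_{n\neq i}g_{in}^2$ and $f_{ij}\propto b_{ij}g_{ij}^2$. The
bands therefore split into clusters connected by pair tunneling and free
bands, and all other couplings vanish on the ray. By rule (i) each cluster is
locked. It contains at least two bands, so by (\ref{K}) its pair field has a
dimension of at most $1/2$. The pair field of a free band has dimension $1$.
Pair tunneling thus has a dimension of at most $3/2$ between a cluster and a
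free band, and at most $1$ between two clusters. The couplings that vanish on
the ray change these numbers by amounts that go to zero with the bare
interaction. All these tunneling terms are relevant, they commute, and no
symmetry forbids them. Hence all $N$ phases lock and (\ref{K}) applies to the
whole ladder. This is the proximity effect of Refs.~\cite{ekz,gjk}.

Let us now add the disorder. Together with the interactions it generates, with
random coefficients, all local products of fermion operators that conserve the
charge and respect time reversal. A product that changes $N_{R_i}-N_{L_i}$ by
$j_i$ creates a vortex of winding $2\pi j_i/d$ in $\Theta_i$. If two windings
differ, it creates a soliton of a pinned field and has exponentially decaying
correlations. At low energy there remain only the phase slips $e^{2im\Phi}$,
for which all the $\Theta_i$ wind by $2\pi m$. Here $\Phi$ is dual to
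$\Theta$, and the dimension is $m^2K$. The terms with $m=0$ are either linear
in the gradients, and removed by a shift of the fields, or irrelevant. The
variance $D_m$ of the coefficient of $e^{2im\Phi}$ obeys \cite{gs}
\begin{equation}
\frac{dD_m}{dl}=(3-2m^2K)\,D_m .
\label{dis}
\end{equation}
The superconductor is stable if $m^2K>3/2$ for the smallest allowed $m$.

For spinless fermions, $m=1$ requires an odd number of fermion operators in
each band. This is impossible for odd $N$, which is the parity rule of
Ref.~\cite{parity}. For even $N$ there is a second condition. Group the bands
into $N/2$ couples $(i,j)$. The operator
${\cal O}=\prod_{(i,j)}R_i^\dagger L_j$ is $e^{2i\Phi}$ times a function of
the pinned fields. The Hamiltonian (\ref{tv}) is a real symmetric matrix in
the occupation basis, so only operators that are even under transposition can
be generated. Transposition sends $R_i^\dagger L_j$ to $R_j^\dagger L_i$.
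Moreover the anticommutation relations give
\begin{equation}
(R_i^\dagger L_j)^\dagger\,R_j^\dagger L_i=-\Delta_j^\dagger\Delta_i .
\end{equation}
Each bilinear is a single exponential of boson fields, so this identity means
that $R_j^\dagger L_i=-e^{i(\Theta_i-\Theta_j)}R_i^\dagger L_j$, with the Klein
factors included in $e^{i\Theta_i}\propto\Delta_i$. If the locked state
preserves time reversal, then $e^{i(\Theta_i-\Theta_j)}$ is pinned at
$\eta_i\eta_j$, where $\eta_i=\pm1$ is the sign of the gap in band $i$. At low
energy we thus have
\begin{equation}
{\cal O}^{T}=(-1)^{N/2}\Big(\prod_i\eta_i\Big){\cal O}=(-1)^{\nu/2}{\cal O},
\qquad \nu=\sum_i\eta_i .
\label{rule}
\end{equation}
Hence $2\pi$ slips are allowed only if $\nu$ is a multiple of four. Otherwise
the leading term has $m=2$. (A $2\pi$ slip multiplied by a gradient has the
dimension $K+1$, and is irrelevant for $K>1/2$.) The same sign appears in the
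classification of Majorana chains \cite{fk}. If the locked state breaks time
reversal, only the parity rule remains.

Two chains provide a check. Our $K$ is then $K_\rho/2$ in the notation of
Ref.~\cite{og}. Repulsion gives $\nu=0$ and the threshold $K_\rho=3$.
Attraction gives $\nu=2$ and the threshold $K_\rho=3/4$. Both values agree
with Ref.~\cite{og}.

For more chains, Eqs.~(\ref{K}) and (\ref{dis}) give
\begin{equation}
m^2K\ge S>3\quad(N\ge3\ \text{odd}),\qquad
m^2K\ge S/4>3/2\quad(N\ge6\ \text{even}).
\end{equation}
Neither bound depends on the values at which the relative phases lock. Weak
disorder is therefore {\it irrelevant for $N=3$ and all $N\ge5$, for both
signs of $V$}. A repulsion that enhances localization in two chains suppresses
it in three. Four chains are stable for either sign when $S>6$. For $N=4$ and
$V<0$ all the tunneling amplitudes are negative, so $\nu=4$ and $m=1$ is
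allowed. The system is then localized when $S<6$, and in particular for
$t_\perp\ll t$, where $S\to4$. Weakly coupled chains with a weak attraction
are thus localized for $N=1$ and $N=4$, and for no other $N$.

We turn to fermions with spin, and replace the $V$ term in (\ref{tv}) by
$U\sum_{x,a}n_{x,a,\uparrow}n_{x,a,\downarrow}$. Let $\Delta_i$ and
$\vec\Delta_i$ be the normalized singlet and triplet pair fields, and $J$ and
$\vec J$ the chiral charge and spin densities. Then
\begin{equation}
{\cal H}_{\rm int}=\sum_{ij}2\pi\sqrt{v_iv_j}\left[
s_{ij}\Delta_i^\dagger\Delta_j+p_{ij}\vec\Delta_i^\dagger\cdot\vec\Delta_j
+f_{ij}J_{Ri}J_{Lj}-h_{ij}\vec J_{Ri}\cdot\vec J_{Lj}\right],
\end{equation}
with $f_{ii}=h_{ii}=0$. The bare values are $p_{ij}=0$ and
$s_{ij}=UA_{ij}/(\pi\sqrt{v_iv_j})$, with $h_{ij}=4f_{ij}=s_{ij}$ for
$i\ne j$. The backscattering within band $i$ is $\sigma_i=s_{ii}-p_{ii}$. In
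these variables the equations of Ref.~\cite{lbf} are, for $i\ne j$,
\begin{align}
\dot s_{ij}&=-(s^2)_{ij}+b_{ij}\left[2f_{ij}s_{ij}
+\tfrac32h_{ij}p_{ij}\right],\nonumber\\
\dot p_{ij}&=-(p^2)_{ij}+b_{ij}\left[(2f_{ij}-h_{ij})p_{ij}
+\tfrac12h_{ij}s_{ij}\right],\nonumber\\
\dot f_{ij}&=\tfrac14b_{ij}(s_{ij}^2+3p_{ij}^2),\qquad
\dot h_{ij}=b_{ij}\left[-h_{ij}^2+2p_{ij}(s_{ij}-p_{ij})\right],\label{rg}\\
\dot\sigma_i&=-\sigma_i^2-\sum_{n\ne i}(s_{in}^2-p_{in}^2),\qquad
\dot p_{ii}=\tfrac14\sigma_i^2-\sum_{n\ne i}p_{in}^2 ,\nonumber
\end{align}
where $(s^2)$ and $(p^2)$ are matrix squares. This is again a gradient flow.
The norm is
$|G|^2=\sum_{ij}(s_{ij}^2+3p_{ij}^2+4f_{ij}^2+\frac34h_{ij}^2)$ and, with
$\rho_i=(s_{ii}+3p_{ii})/4$,
\begin{align*}
W={}&-\tfrac13{\rm tr}\,s^3-{\rm tr}\,p^3
+\sum_i\left[\tfrac43\rho_i^3+\tfrac34\rho_i\sigma_i^2
-\tfrac18\sigma_i^3\right]\\
&+\sum_{i\ne j}b_{ij}\left[f_{ij}(s_{ij}^2+3p_{ij}^2)
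+\tfrac32h_{ij}p_{ij}(s_{ij}-p_{ij})-\tfrac14h_{ij}^3\right].
\end{align*}
The discussion following (\ref{norm}) therefore applies.

A runaway is no longer sufficient, since some rays describe density waves or
orbital currents. Define $Z_{ij}=2|p_{ij}|+|h_{ij}|$ and
$Z=\max_{i\ne j}Z_{ij}$. We say that a runaway is of {\it singlet type} if
$Z/|G|\to0$. On its rays, normalized to $l^*-l=1$, one has
$\sigma_i(1+\sigma_i)=-\sum_{n\ne i}s_{in}^2$. Each band is then either free
or has $\sigma_i<0$. The only cosines are $\sigma_i\cos\sqrt8\phi_{\sigma i}$
and
$s_{ij}\cos(\Theta_i-\Theta_j)\cos\sqrt2\phi_{\sigma i}\cos\sqrt2\phi_{\sigma j}$,
where $\phi_{\sigma i}$ is the spin field of band $i$. They commute, and they
produce locked clusters with a spin gap. Since now $d=2$, even a cluster of
one band has a pair field of dimension at most $1/2$. The proximity argument
is unchanged, so all the spin fields and relative phases are pinned.

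An operator with odd $j_i$ creates a massive spin excitation in band $i$, so
$m$ is again an integer. The value $m=1$ is realized by backscattering one
electron in each band. By (\ref{K}) and (\ref{dis}), a runaway of singlet type
gives a superconductor that is stable against weak disorder when
\begin{equation}
\sum_iv_i\,\sum_j\frac1{v_j}>9 .
\label{crit}
\end{equation}
This {\it always} holds for $N\ge3$. For $N=2$, let $r\ge1$ be the ratio of
the two velocities. Then $K$ is the parameter $K_{\rho+}$ of Ref.~\cite{og},
and the condition becomes
\begin{equation}
K_{\rho+}=\frac{1+r}{2\sqrt r}>\frac32,\qquad\text{that is,}\qquad
r>\frac{7+3\sqrt5}{2}\simeq6.85 .
\label{two}
\end{equation}
It remains to find when the Hubbard model has a runaway of singlet type.

For the attractive case it always does. Put
$\alpha_{ij}=-(\sigma_i+\sigma_j)/2$, $\kappa_{ij}=p_{ij}/|s_{ij}|$ and
$\chi_{ij}=-b_{ij}h_{ij}/\alpha_{ij}$. For $0<\lambda<1/3$ let
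$\bar\lambda=2\lambda/(1-\lambda)<1$, and consider the cone
\begin{equation}
C_\lambda:\qquad\sigma_i<0,\quad s_{ij}<0,\quad|\kappa_{ij}|\le\lambda,\quad
|\chi_{ij}|\le\bar\lambda\qquad(i\ne j).
\end{equation}
Initially $\kappa_{ij}=0$ and
$0<\chi_{ij}\le b_{ij}^2A_{ij}/\min(A_{ii},A_{jj})$. This bound equals $1$
only if $i+j=N+1$ and $v_i=v_j$, which means half filling. The bare couplings
therefore lie in some $C_\lambda$. Inside the cone $\sigma_i$ and $s_{ij}$
keep their signs, and
$\dot\alpha_{ij}\ge\alpha_{ij}^2+s_{ij}^2(1-\kappa_{ij}^2)$. Omitting the
indices $ij$, Eqs.~(\ref{rg}) give
\begin{gather}
\dot\kappa=\alpha\left[-2\kappa+\tfrac12\chi(1-\kappa)(1+3\kappa)\right]
-\sum_{n\ne i,j}\frac{s_{in}s_{nj}}{|s|}(\kappa+\kappa_{in}\kappa_{nj}),
\label{c1}\\
\frac{d}{dl}(\bar\lambda\alpha\pm bh)\ge\bar\lambda(1-\bar\lambda)\alpha^2
+s^2(1+\kappa)\left[\bar\lambda(1-\kappa)-2|\kappa|\right]>0 .
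\label{c2}
\end{gather}
At $\kappa=\lambda$, Eq.~(\ref{c1}) gives
$\dot\kappa\le-\alpha\lambda(1-3\lambda)$. At $\kappa=-\lambda$ it gives
$\dot\kappa\ge\alpha\lambda$. Together with (\ref{c2}), this shows that the
flow points strictly inward on every face $|\kappa|=\lambda$ or
$|\chi|=\bar\lambda$. It stays in the cone, and it diverges because
$\dot\sigma_i\le-\sigma_i^2$.

Now take a limiting ray, and the smallest $\lambda$ for which it lies in the
closure of $C_\lambda$. If $\lambda>0$, one of the bounds is attained with a
nonzero denominator. For that pair $\alpha_{ij}>0$, since $s_{ij}\neq0$ on a
ray also forces $\alpha_{ij}>0$. The corresponding ratio would then move
strictly inward, whereas ratios are constant on a ray. Hence $\lambda=0$, and
the runaway is of singlet type. All tunneling amplitudes are negative, so rule
(ii) is not needed here. The $s$-wave phase is thus {\it stable against weak
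disorder at arbitrarily weak attraction for every $N\ge3$}. The same is true
for two chains in the range (\ref{two}).

For the repulsive case, consider first two chains. Equations (\ref{rg}) were
integrated numerically with the Hubbard initial conditions in
Refs.~\cite{bf,gjk}. For $1<r\lesssim8.6$ the flow diverges, and its limiting
ray has one negative $\sigma_i$ and no other coupling. It is therefore of
singlet type. The subleading singlet tunneling then locks the two bands into
the $d$-wave phase in this whole range \cite{gjk}. Combining this result with
(\ref{two}), we find that {\it the $d$-wave superconductivity of two purely
repulsive Hubbard chains is stable against weak disorder for}
\begin{equation}
\frac{7+3\sqrt5}{2}<r\lesssim8.6 .
\label{window}
\end{equation}
Across this window $K_{\rho+}$ rises from $3/2$ to about $1.64$. For
$t_\perp=t$ the window corresponds to between about $0.539$ and $0.550$
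electrons, or holes, per site. The opposite conclusion of Refs.~\cite{og,og2}
used $K_{\rho+}<1$ for repulsive interactions. By (\ref{two}), that inequality
holds as $U\to0$ only when the velocities are equal.

For three chains, the numerical integration of Refs.~\cite{arrigoni,lbf} gives
a region where backscattering and singlet tunneling pair the two outer bands,
while the middle band is still gapless at that scale. This is a runaway of
singlet type. The proximity effect completes the locking, and by (\ref{crit})
the whole region is stable against disorder.

We finally show, without numerical input, that such a region exists for every
$N\ge3$. The first step is that runaways of singlet type persist under small
changes of the parameters. More precisely, for each $w_0>0$ there is a
$\delta>0$, independent of the velocities, with the following property: if
$w\ge w_0$ and $Z\le\delta|G|$ at some scale, the flow is a runaway of singlet
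type.

To prove this, put $\hat G=(l^*-l)G$ and $z=-\ln(l^*-l)$, and let a prime
denote $d/dz$. By (\ref{norm}), $|\hat G|$ is bounded below by a positive
constant and above by $M=1/(3w_0)$. Write $X^\pm=\max(\pm X,0)$, and let $C$
denote constants that depend only on $N$. As long as $\hat Z\le\delta_0$,
Eqs.~(\ref{rg}) imply
\begin{gather}
\hat Z_{ij}'\le(\gamma_{ij}-1)\hat Z_{ij}+C\hat Z^2,\qquad
\gamma_{ij}=|\hat s_{ij}|+2\hat f_{ij}^++\hat p_{ii}^-+\hat p_{jj}^-,
\label{Z}\\
\hat\sigma_i'\le\tfrac14-\hat s_{ij}^2+C\delta_0^2,\qquad
(\hat f_{ij}^+)'\le-\hat f_{ij}^++\tfrac14\hat s_{ij}^2+C\delta_0^2,\qquad
(\hat p_{ii}^-)'\le-\hat p_{ii}^-+C\delta_0^2 ,\nonumber
\end{gather}
where we used $-\hat\sigma_i-\hat\sigma_i^2\le1/4$. Integrate the second line
over any interval of length $I$. Up to terms $C(M+\delta_0^2I)$, the integrals
of $\hat s_{ij}^2$, $\hat f_{ij}^+$ and $\hat p_{ii}^-$ are at most $I/4$,
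$I/16$ and $0$. Since $|\hat s_{ij}|\le\frac14+\hat s_{ij}^2$, we obtain for
small $\delta_0$
\[
\int\gamma_{ij}\,dz\le\tfrac58I+C(M+\delta_0^2I)\le\tfrac34I+CM .
\]
Integrating (\ref{Z}) from the initial scale $z_0$ then gives
\begin{equation}
\hat Z(z)\le e^{CM}\left[e^{-(z-z_0)/4}\hat Z(z_0)
+C\delta_0\int_{z_0}^ze^{-(z-z_1)/4}\hat Z(z_1)\,dz_1\right].
\end{equation}
Choose $\delta_0$ such that $Ce^{CM}\delta_0\le1/8$. Gronwall's inequality
yields $\hat Z(z)\le e^{CM}M\delta\,e^{-(z-z_0)/8}$. If
$e^{CM}M\delta<\delta_0$, the condition $\hat Z\le\delta_0$ never fails and
$\hat Z\to0$, as claimed.

The second step concerns two bands of equal velocity with $U>0$. Drop the band
indices and put $y=2\rho-2f$ and $q=s-p$. Equations (\ref{rg}) become
\begin{gather}
\dot\sigma=-\sigma^2-s^2+p^2,\qquad\dot h=-h^2+2pq,\qquad
\dot y=-s^2-3p^2,\nonumber\\
\dot s=-(y+\tfrac32\sigma)s+\tfrac32hp,\qquad
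\dot p=-(y-\tfrac12\sigma+h)p+\tfrac12hs .
\label{sym}
\end{gather}
After rescaling $l$, the initial values are $\sigma=s=h=1$ and $p=y=0$. From
(\ref{sym}),
\[
\dot q=-(y+\tfrac32\sigma+\tfrac12h)q+2p(h-\sigma),\qquad
\dot h-\dot\sigma=-(h+\sigma)(h-\sigma)+q(s+3p).
\]
Therefore $p$, $q$, $h$ and $h-\sigma$ stay nonnegative, and $s$ stays
positive. A bounded flow would have $\sigma\to0$ and a negative limit for $y$.
Then $s$ would grow exponentially, a contradiction. So there is a runaway.

The ratio $\kappa=p/s$ obeys
\begin{equation}
\dot\kappa=2\sigma\kappa+\tfrac12h(1-3\kappa)(1+\kappa)
\le\tfrac12h(1-\kappa)(1+3\kappa).
\label{kap}
\end{equation}
Since $\dot h+\dot\sigma=-h^2-\sigma^2-q^2$, we have $h\le2$ while
$\sigma\ge0$, and hence $1-\kappa\ge e^{-4l}$ in that range. Once $\sigma<0$,
the ratio $\kappa$ decreases whenever it exceeds $1/3$. It is thus bounded
away from $1$.

On a limiting ray with $s=0$ we have $p=0$, and $h\ge0$ forces $h=0$. On a
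limiting ray with $s>0$ we have $\sigma<0$, and the constancy of $\kappa$ in
(\ref{kap}) requires $h\ge4\kappa|\sigma|$. If $h>0$, the constancy of
$h/\sigma$ requires
\[
-h+\frac{2\kappa(1-\kappa)s^2}{h}=|\sigma|+\frac{(1-\kappa^2)s^2}{|\sigma|},
\]
so that $h<2\kappa|\sigma|$. The two conditions are incompatible, and
therefore $h=p=0$. This flow, which is the familiar $d$-wave one
\cite{twochain,bf}, is of singlet type.

Now take any $N\ge3$, with $t_\perp\cos[\pi/(N+1)]$ slightly below $t$, and
with $\mu\ne0$ small compared with their difference. Then $v_1\simeq v_N$, and
both are much smaller than the other velocities. A hierarchy of this kind was
used for pure ladders in Ref.~\cite{llr}. In units of $s_{11}$, every bare
coupling that involves another band tends to zero in this limit, and the
remaining ones tend to the initial values of (\ref{sym}). The limiting flow
satisfies $w\ge2w_0$ and $Z\le\delta|G|/2$ at some scale $l_0<l^*$, for a
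suitable $w_0>0$. The solution of (\ref{rg}) at $l_0$ depends continuously on
the initial values and on $b_{ij}\in[0,1]$. By the first step, the runaway is
of singlet type in an open region of the $(\mu,t_\perp)$ plane. {\it Every
repulsive Hubbard ladder with $N\ge3$ thus has a superconducting phase that is
stable against weak disorder.} In this region $K\ge\frac12\sqrt{v_2/v_1}$,
which can be made arbitrarily large.

In all the stable phases the charge stiffness stays finite in an infinite
sample. Stopping the flow (\ref{dis}) at the thermal length, as in
Ref.~\cite{gs}, gives a resistivity proportional to $T^{2m^2K-2}$ below the
smallest gap. For three weakly coupled spinless chains the exponent is close
to $4$, for either sign of $V$. For Hubbard chains it is $S-2$.

These results hold for disorder smaller than gaps that are exponentially small
at weak coupling, and they say nothing about a repulsion of the order of the
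bandwidth. For three Hubbard chains or six spinless chains with $t_\perp\ll t$,
the margin $K-3/2$ is only of order $t_\perp^2/t^2$, so a repulsion must be
small on that scale. We have also not determined all the fillings at which the
repulsive Hubbard flow is of singlet type. Since the stability comes from the
value of $K$ in the pure system, it would be useful to follow the stiffness
and the compressibility of three and four chains to intermediate $U$, and to
find where $K$ falls below $3/2$.

\end{document}
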